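\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Total cohomology and the nilshadow]{Total cohomology and the nilshadow:\\ a proof by reindexing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cagliero and Tirao proved that the total cohomology of a solvable Lie algebra $\s$ is the cohomology of its nilshadow. They also proved that it is constant on an affine space of Lie algebras of dimension $(\dim\s/\n)^2$ containing both, where $\n$ is the nilradical. We give a short proof of both statements. After summing over the characters of $\s/\n$, the cochain complexes of all these algebras are direct sums of the same pieces, differently indexed.
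\end{abstract}

\maketitle

\section{Introduction}

Lie algebras are finite-dimensional over an algebraically closed field of characteristic $0$. A \emph{character} of $\g$ is a linear form vanishing on $[\g,\g]$. The finite-dimensional irreducible modules of a solvable Lie algebra $\s$ are given by its characters $\lambda$, and its \emph{total cohomology} is
\[
TH^p(\s)=\bigoplus_{\lambda}H^p(\s,\lambda).
\]

Let $\n$ be the nilradical of $\s$. Choose a Cartan subalgebra $\fc$ and a subspace $\fa\subset\fc$ with $\s=\fa\oplus\n$. The \emph{nilshadow} $\fu$ of $\s$ \cite{AG,DER} is the vector space $\s$ with the bracket
\begin{equation}\label{nilsh}
[x,y]_{\fu}=[x,y]-(\ad x_\fa)_s\,y+(\ad y_\fa)_s\,x .
\end{equation}
Here $x_\fa$ is the component of $x$ in $\fa$, and the subscript $s$ denotes the semisimple part.

\begin{theorem}[Cagliero--Tirao]\label{main}
Let $\s$ be solvable and let $r=\dim\s/\n$. The variety of Lie brackets on the vector space $\s$ contains an affine subspace of dimension $r^2$ through $\s$ and $\fu$, every point $\s'$ of which is solvable and satisfies
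\[
TH^p(\s')\cong H^p(\fu)\qquad\text{for all }p.
\]
In particular, $TH^p(\s)\cong H^p(\fu)$.
\end{theorem}

This is \cite[Theorem 8.3]{CT} together with the strengthening at the end of \cite[\S8]{CT}, where the affine subspace is regarded as a linear space with origin $\s$.

\subsection*{Known proofs}
Cagliero and Tirao use the Hochschild--Serre sequence of an ideal of codimension one to remove the semisimple part of one derivation. They then develop a theory of linear deformations of extensions, which lets them iterate this step.

The shortest route we know to $TH^*(\s)\cong H^*(\fu)$ is an earlier one, due to Kasuya \cite[Theorem 1.1 and \S5]{K1}; see also \cite[\S5]{K2} and \cite[\S2]{K3}. He works with a simply connected solvable Lie group $G$ and complex coefficients, and sums the cochain complexes over the characters of an algebraic torus $\mathbf T$ attached to $G$. His proof has two steps.
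\begin{itemize}
\item[(a)] The $\mathbf T$-invariant subcomplex carries all the cohomology. Indeed, $G$ acts trivially on cohomology, hence so do the semisimple parts of its elements, hence so does $\mathbf T$ by Zariski density; and taking $\mathbf T$-invariants is exact.
\item[(b)] The invariant subcomplex is the cochain complex of $\fu$. This is seen by rescaling the left-invariant vector fields on $G$ by characters.
\end{itemize}
That theorem does not address the remaining characters or the $r^2$-dimensional family.

\subsection*{What is new}
We observe that there is no need to locate the cohomology in a subcomplex, because \emph{the full summed complexes are already isomorphic} (Lemma~\ref{reindex}). The isomorphism is a translation of the summation index. This removes step (a), and it removes the exact sequences, the induction and the deformation theory of \cite{CT}. The single identity \eqref{key} gives both the Jacobi identity and the comparison of complexes, for every member of the family at once. The only other cohomological input is the classical Lemma~\ref{vanish}, whose short proof is included. Some such input is unavoidable, since for nilpotent $\s$ the theorem is precisely Dixmier's vanishing theorem for characters \cite{D}.

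Sections 2 and 3 contain the whole proof. Section 4 shows that the same lemmas give the general deformation theorem \cite[Theorem 7.7]{CT}, that all the isomorphisms respect products, and how each individual character moves along the family. No result of \cite{CT,K1,K2,K3} is used.

The special case of \eqref{key} that describes the nilshadow with trivial coefficients is an algebraic form of Kasuya's step (b). Brackets like \eqref{twist} are familiar as modifications of solvable Lie algebras \cite{GW,CFK}. Translating a character is the algebraic counterpart of the gauge transformation $e^{-f}\circ d\circ e^{f}=d+df\wedge{}$ of Morse--Novikov theory; see \cite[\S1]{M}.

\section{Two lemmas}

An alternating bracket on a vector space $\g$ defines an antiderivation $d$ of $C=\Lambda\g^*$ by $(d\xi)(x,y)=-\xi([x,y])$ for $\xi\in\g^*$. The Jacobi identity is equivalent to $d^2=0$. For $\lambda\in\g^*$ put
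\[
d_\lambda\omega=d\omega+\lambda\wedge\omega .
\]
If $\g$ is a Lie algebra, then $\lambda$ is a character exactly when $d\lambda=0$. In that case $(C,d_\lambda)$ is the complex that defines $H^*(\g,\lambda)$.

\begin{lemma}[Reindexing]\label{reindex}
Let $W$ be a vector space of characters of a Lie algebra $\g$. Suppose that $\g=\bigoplus_{\alpha\in W}\g_\alpha$, that $[\g_\alpha,\g_\beta]\subset\g_{\alpha+\beta}$, and that $W$ vanishes on $\g_\alpha$ for all $\alpha\ne0$. Then
\begin{equation}\label{twist}
[x,y]'=[x,y]+\beta(x)\,y-\alpha(y)\,x\qquad(x\in\g_\alpha,\ y\in\g_\beta)
\end{equation}
defines a Lie algebra $\g'$, the elements of $W$ are characters of $\g'$, and there is an isomorphism of complexes
\[
\bigoplus_{\lambda\in W}(C,d'_\lambda)\ \cong\ \bigoplus_{\lambda\in W}(C,d_\lambda).
\]
\end{lemma}

\begin{proof}
Give the summand $\g_\nu^*$ of $\g^*$ the weight $\nu$, and let weights add under products, so that $C=\bigoplus_{\nu\in W}C_\nu$. The hypotheses say that $dC_\nu\subset C_\nu$ and $W\subset C_0$. Thus $(C_\nu,d_\lambda)$ is a complex for all $\nu,\lambda\in W$. We claim that
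\begin{equation}\label{key}
d'_\lambda=d_{\lambda-\nu}\quad\text{on }C_\nu .
\end{equation}
Equivalently, $d-d'$ is the linear map sending $\omega\in C_\nu$ to $\nu\wedge\omega$. This map is an antiderivation because weights add, so it suffices to check the claim on $\xi\in\g_\nu^*$. For $x\in\g_\alpha$ and $y\in\g_\beta$,
\[
(d\xi-d'\xi)(x,y)=\beta(x)\xi(y)-\alpha(y)\xi(x)=(\nu\wedge\xi)(x,y),
\]
since $\xi(y)=0$ unless $\beta=\nu$, and $\xi(x)=0$ unless $\alpha=\nu$. This proves \eqref{key}.

Now $(d')^2=(d_{-\nu})^2=0$ on each $C_\nu$, so $\g'$ is a Lie algebra. Also $d'\lambda=d\lambda=0$ for $\lambda\in W\subset C_0$. Finally, $\lambda\mapsto\lambda-\nu$ permutes $W$, so
\[
\bigoplus_{\lambda}(C,d'_\lambda)
=\bigoplus_{\nu}\bigoplus_{\lambda}(C_\nu,d_{\lambda-\nu})
\cong\bigoplus_{\nu}\bigoplus_{\lambda}(C_\nu,d_{\lambda})
=\bigoplus_{\lambda}(C,d_\lambda).\qedhere
\]
\end{proof}

\begin{lemma}[Classical; compare \cite{D}]\label{vanish}
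If a character $\lambda$ of $\g$ is nonzero on an $\ad$-nilpotent element $x$, then $H^*(\g,\lambda)=0$.
\end{lemma}

\begin{proof}
Let $i_x$ be contraction with $x$, and let $L_x$ be the derivation of $C$ extending $\xi\mapsto-\xi\circ\ad x$. Cartan's formula reads $d_\lambda i_x+i_xd_\lambda=L_x+\lambda(x)$. Since $L_x$ is nilpotent, this null-homotopic chain map is invertible. Hence the complex is acyclic.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use two textbook facts, which already underlie the definition of the nilshadow; see \cite[Chapters II and III]{J}.
\begin{itemize}
\item[(F1)] The nilradical of a solvable Lie algebra contains the derived algebra and is the set of $\ad$-nilpotent elements. (This follows from the theorems of Lie and Engel.)
\item[(F2)] There is a root decomposition $\s=\bigoplus_{\alpha\in\fc^*}\s_\alpha$ with $\s_0=\fc$ and $[\s_\alpha,\s_\beta]\subset\s_{\alpha+\beta}$, such that $\ad x-\alpha(x)$ is nilpotent on $\s_\alpha$ for all $x\in\fc$.
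\end{itemize}

For $\alpha\neq0$ we have $\s_\alpha=[\fc,\s_\alpha]\subset\n$, so $\s=\fc+\n$. An element of $\fc$ lies in $\n$ exactly when all roots vanish on it. The roots therefore span $(\fc/(\fc\cap\n))^*$, which we identify with
\[
W=(\s/\n)^*\subset\s^* .
\]
This is an $r$-dimensional space of characters vanishing on $\s_\alpha$ for all $\alpha\ne0$.

\subsection*{The family}
For $T\in\End W$, grade $\s$ by giving $\s_\alpha$ the weight $T\alpha$. Lemma~\ref{reindex} applies and yields a Lie algebra $\s^T$ with bracket
\[
[x,y]_T=[x,y]+(T\beta)(x)\,y-(T\alpha)(y)\,x\qquad(x\in\s_\alpha,\ y\in\s_\beta).
\]
This bracket is an affine function of $T$. Taking $x\in\fc$, we see that it determines $T\beta$ for every root $\beta$, and hence determines $T$. So the $\s^T$ form an affine space of dimension $r^2$. The point $T=0$ is $\s$. The point $T=-\mathrm{id}$ is $\fu$, by \eqref{nilsh}, because $(\ad x_\fa)_s$ acts on $\s_\beta$ as the scalar $\beta(x_\fa)=\beta(x)$.

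\subsection*{Total cohomology is constant}
The bracket of $\s^T$ takes values in $\n$ and agrees with the original bracket on $\n\times\n$. So $\s^T$ is solvable and has $\n$ as a nilpotent ideal. By Lemma~\ref{vanish}, only characters vanishing on $\n$ contribute to its total cohomology. Lemma~\ref{reindex} now gives
\[
TH^p(\s^T)=\bigoplus_{\lambda\in W}H^p(\s^T,\lambda)\cong\bigoplus_{\lambda\in W}H^p(\s,\lambda)=TH^p(\s).
\]

\subsection*{Its value at the nilshadow}
In $\fu$, an element $x\in\fc$ acts on each $\s_\beta$ by the nilpotent operator $\ad x-\beta(x)$. By (F1), the nilradical of $\fu$ contains $\fc$ as well as $\n$, so $\fu$ is nilpotent. Lemma~\ref{vanish} gives $TH^p(\fu)=H^p(\fu)$. \qed

\section{Complements}

\subsection*{Elementary deformations}
The next statement is \cite[Theorem 7.7]{CT}, with the definition of an elementary deformation written out. Its case $\dim\fa=1$ gives \cite[Theorem 6.2 and Corollary 6.3]{CT}. It also covers the other families described at the end of \cite[\S8]{CT}.

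\begin{corollary}\label{elem}
Let $\g$ be solvable, let $\h\supset[\g,\g]$ be an ideal, and let $\fa$ be any vector space complement of $\h$. Let $B\colon\fa\to\Der\h$ be a linear map whose values are semisimple, commute with each other and with $(\ad\fa)|_\h$, and vanish on $[\fa,\fa]$. Define $\g'$ by replacing $[a,h]$ with $[a,h]+B(a)h$ for $a\in\fa$ and $h\in\h$, keeping the brackets on $\fa\times\fa$ and $\h\times\h$. Then $\g'$ is a solvable Lie algebra, and $TH^p(\g')\cong TH^p(\g)$ for all $p$.
\end{corollary}

\begin{proof}
Decompose $\h$ into the joint eigenspaces $\h_\alpha$ of $B$, with $\alpha\in\fa^*=(\g/\h)^*$, and give $\fa$ the weight $0$. By hypothesis,
\[
[\h_\alpha,\h_\beta]\subset\h_{\alpha+\beta},\qquad
[\fa,\h_\alpha]\subset\h_\alpha,\qquad
[\fa,\fa]\subset\h_0,
\]
and the same holds for the new bracket. Put $\m=\bigoplus_{\alpha\ne0}\h_\alpha$, and let $W\supset(\g/\h)^*$ be the space of characters of $\g$ vanishing on $\m$. Then Lemma~\ref{reindex} applies, and \eqref{twist} is the bracket of $\g'$. This Lie algebra is solvable, since $\h$ is solvable and $\g'/\h$ is abelian.

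It remains to see that only $W$ contributes to either total cohomology. The two brackets agree modulo $\m$, so a character of either algebra that is not in $W$ is nonzero on some $x\in\h_\alpha$ with $\alpha\ne0$. In either algebra $\ad x$ shifts weights by $\alpha$, and so is nilpotent. Apply Lemma~\ref{vanish}.
\end{proof}

\subsection*{Products}
In Lemma~\ref{reindex}, write $\omega e^\lambda$ for the form $\omega$ placed in the summand indexed by $\lambda$. The cup product is $\omega e^\lambda\cdot\eta e^\mu=(\omega\wedge\eta)e^{\lambda+\mu}$, and our isomorphism is
\[
\omega e^{\lambda}\longmapsto\omega e^{\lambda-\nu}\qquad(\omega\in C_\nu).
\]
Since weights add, this is an isomorphism of differential graded algebras. So Theorem~\ref{main} and Corollary~\ref{elem} give isomorphisms of graded algebras. For $\s$ and $\fu$, in the setting of \cite{K1}, the compatibility with products is due to Kasuya.

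\subsection*{Individual characters}
Return to the notation of Section 3.

\begin{corollary}
For every $T\in\End W$ and every character $\lambda$ of $\s^T$,
\[
H^p(\s^T,\lambda)\cong\bigoplus_{\nu\in W,\ \nu+T\nu=\lambda}H^p(\s,\nu).
\]
Moreover, $H^p(\s,\nu)=0$ unless $\nu$ is a weight of $\Lambda^p\s$.
\end{corollary}

\begin{proof}
Characters outside $W$ have no cohomology, by Section 3, so let $\lambda\in W$. Let $C=\bigoplus C_\nu$ be the decomposition given by the root grading. In the grading that defines $\s^T$, the space $C_\nu$ has weight $T\nu$. So \eqref{key} gives
\begin{equation}\label{pieces}
H^p(\s^T,\lambda)=\bigoplus_{\nu\in W}H^p(C_\nu,d_{\lambda-T\nu}).
\end{equation}
For $T=-\mathrm{id}$ and $\lambda\neq0$ the left side is zero. Hence $H^p(C_\nu,d_\mu)=0$ for all $\mu\ne\nu$ in $W$. Taking $T=0$ then gives $H^p(\s,\nu)=H^p(C_\nu,d_\nu)$, which is zero unless $C_\nu$ contains a nonzero $p$-form. Substituting these two facts in \eqref{pieces} proves the formula.
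\end{proof}

Thus the characters with nonzero cohomology move along the family by the linear map $\mathrm{id}+T$, and they all meet at $0$ at the nilshadow. The last assertion of the corollary recovers the solvable case of \cite[Theorem 3.2]{CT}; compare \cite[\S3]{M}.

\end{document}
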